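# Characters of simple Harish-Chandra modules over higher rank Virasoro algebras and vector fields on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the characters of all simple Harish-Chandra modules over the higher rank Virasoro algebras. For the modules with unbounded multiplicities, only a factorial upper bound was known. We also determine the characters of the simple modules over vector fields on a torus that are excluded from the irreducibility theorem of Billig and Futorny. This completes the answer to a question of Billig, Molev and Zhang. Both results follow from one theorem, proved by passing to a loop algebra and locating the singular vectors in its free field modules.

## 1. Results

We work over $\mathbb C$ and put $(q)_\infty=\prod_{j\ge1}(1-q^j)$. A Harish-Chandra module is a weight module with finite-dimensional weight spaces.

### 1.1. Higher rank Virasoro algebras

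For a nonzero subgroup $G\subset\mathbb C$, the algebra $\mathrm{Vir}[G]$ is the universal central extension of the Lie algebra with basis $d_a$ $(a\in G)$ and bracket $[d_a,d_c]=(c-a)d_{a+c}$. The intermediate series module $V(\alpha,\beta;G)$ has basis $v_\mu$ $(\mu\in\alpha+G)$, with
$$d_av_\mu=(\mu+a\beta)v_{\mu+a}$$
and with the centre acting by zero. It is simple unless $\alpha\in G$ and $\beta\in\{0,1\}$. Let $V'(\alpha,\beta;G)$ be its nontrivial simple subquotient.

Suppose $G=\Gamma\oplus\mathbb Zb$ with both summands nonzero. Let the $d_{a+nb}$ with $a\in\Gamma$, $n>0$ kill $V'(\alpha,\beta;\Gamma)$, and induce to $\mathrm{Vir}[G]$. Call the simple quotient $V(\alpha,\beta,b,\Gamma)$.

For noncyclic $G$, every nontrivial simple Harish-Chandra module is some $V'(\alpha,\beta;G)$ or some $V(\alpha,\beta,b,\Gamma)$. This is due to Lu and Zhao [LZ] for $G\cong\mathbb Z^n$, and to Guo, Lu and Zhao [GLZ] in general. To my knowledge, the best previous result on the multiplicities is the bound of Billig and Zhao [BZ, Theorem 3.1]:
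$$\dim V(\alpha,\beta,b,\Gamma)_\mu\le 1\cdot3\cdots(2m+1)\qquad(\mu\in\alpha-mb+\Gamma).$$

**Theorem 1.** *For $m\ge1$ and $\mu\in\alpha-mb+\Gamma$, the dimension of $V(\alpha,\beta,b,\Gamma)_\mu$ is the coefficient of $q^m$ in*
$$\frac1{(q)_\infty^3}\quad\text{if }\beta\notin\mathbb Z,\qquad\qquad
\frac1{(q)_\infty^3}\sum_{j\ge0}(-1)^jq^{\,j(j+|2\beta-1|)/2}\quad\text{if }\beta\in\mathbb Z .$$

| $m$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| bound of [BZ] | 3 | 15 | 105 | 945 | 10395 |
| $\beta\notin\mathbb Z$ | 3 | 9 | 22 | 51 | 108 |
| $\beta=-1,2$ | 3 | 8 | 19 | 42 | 87 |
| $\beta=0,1$ | 2 | 6 | 14 | 32 | 66 |

### 1.2. The general theorem

Let $D$ be a vector space of dimension $N\ge1$. For a subgroup $G\subset D^*$, the generalized Witt algebra $\mathcal W(G)=\mathbb C[G]\otimes D$ has bracket
$$[e^a\xi,e^c\eta]=e^{a+c}\big(\langle c,\xi\rangle\eta-\langle a,\eta\rangle\xi\big).$$
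Fix a subgroup $\Gamma$ that spans $D^*$, and any $b\in D^*$. Define
$$\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g_n\subset\mathbb C[t^{\pm1}]\otimes\mathcal W(D^*),\qquad
\mathfrak g_n=\operatorname{span}\{t^ne^a\xi: a\in nb+\Gamma,\ \xi\in D\}.\tag{1}$$
If $b$ has infinite order modulo $\Gamma$, setting $t=1$ gives $\mathfrak g\cong\mathcal W(\Gamma\oplus\mathbb Zb)$. If $b=0$, then $\mathfrak g$ is the loop algebra of $\mathcal W(\Gamma)$.

We consider graded modules $M=\bigoplus_{m\ge0}M_m$ with $\mathfrak g_nM_m\subset M_{m-n}$. We call $m$ the *level* and $M_0$ the *top*. A *singular vector* is a nonzero vector of **positive** level killed by every $\mathfrak g_n$ with $n>0$.

For a $\mathfrak g_0$-module $T$, let $L(T)$ be the quotient of the induced module by its largest graded submodule meeting $T$ trivially. It is the unique graded module that has top $T$, is generated by its top, and has no singular vectors. If $T$ is simple, $L(T)$ is the graded simple quotient.

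Identify $\mathfrak{gl}_N$ with $D^*\otimes D$, where $a\otimes\xi$ acts on $D^*$ by $c\mapsto\langle c,\xi\rangle a$. Let $E$ be a finite-dimensional simple $\mathfrak{gl}_N$-module and let $\lambda\in D^*$. The tensor module over $\mathfrak g_0=\mathcal W(\Gamma)$ is
$$T(E,\lambda)=\bigoplus_{\mu\in\lambda+\Gamma}e^\mu\otimes E,\qquad
e^a\xi\,(e^\mu\otimes w)=e^{\mu+a}\otimes\big(\langle\mu,\xi\rangle+a\otimes\xi\big)w .$$

For $k=Nl+i$ with $l\in\mathbb Z$ and $0\le i<N$, let $E_k$ have highest weight $(l+1,\dots,l+1,l,\dots,l)$, with $i$ entries equal to $l+1$. For $0\le k\le N$ we have $E_k=\bigwedge^kD^*$. The modules $\Omega^k(\lambda)=T(E_k,\lambda)$ then form the de Rham complex, with $d(e^\mu\otimes w)=e^\mu\otimes\mu\wedge w$.

Put
$$\Theta_k=\sum_{n\in\mathbb Z^N,\ n_1+\dots+n_N=k}q^{\sum_i n_i(n_i-1)/2},$$
and let $h_k$ be its lowest exponent. By convexity, this exponent is attained exactly at the permutations of the highest weight of $E_k$. This and the substitution $n_i\mapsto1-n_i$ give
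$$h_0=0,\qquad h_{k+1}-h_k=\lfloor k/N\rfloor,\qquad\Theta_k=\Theta_{N-k}.\tag{2}$$
For $k<N$ define
$$\chi_k=\frac{q^{-h_k}}{(q)_\infty^{3N}}\sum_{j\ge0}(-1)^j\Theta_{k-j}.$$

Let $\widehat E$ be the simple graded module with top $E$ over the level one affine algebra
$$[A_m,B_n]=[A,B]_{m+n}+m\,\delta_{m+n,0}\operatorname{tr}(AB)\qquad(A,B\in\mathfrak{gl}_N).\tag{3}$$
Its graded dimension $\operatorname{ch}\widehat E$ is known [KT], and equals $1/(q)_\infty$ when $N=1$.

We say that a module has *multiplicity series* $\sum c_mq^m$ if, for each $m\ge1$, every $D$-weight in $\lambda-mb+\Gamma$ has multiplicity $c_m$ at level $m$.

**Theorem 2.**

1. *If $E$ is not one of the $E_k$, then $L(T(E,\lambda))$ has multiplicity series $(q)_\infty^{-2N}\operatorname{ch}\widehat E$.*
2. *If $k<0$, then $L(T(E_k,\lambda))$ and $L(T(E_{N-k},\lambda))$ have multiplicity series $\chi_k$.*
3. *If $0\le k<N$, then $L(d\Omega^k(\lambda))$ has multiplicity series $\chi_k$.*

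### 1.3. Vector fields on a torus

Let $\mathcal D=\operatorname{Der}\mathbb C[t^{\pm1},t_1^{\pm1},\dots,t_N^{\pm1}]$, graded by the degree in $t$. It contains the algebra $\mathfrak g$ with $\Gamma=\mathbb Z^N$ and $b=0$. Extend $T(E,\lambda)$ to a $\mathcal D_0$-module $T(E,\lambda,\tau)$ by letting $e^a\,t\partial_t$ act as multiplication by $\tau e^a$. Define $L_{\mathcal D}(T)$ in the same way as $L(T)$.

Billig and Futorny [BF2] proved that every simple Harish-Chandra $\mathcal D$-module is either a quotient of a tensor module or a $GL_{N+1}(\mathbb Z)$-twist of some $L_{\mathcal D}(T)$, where $T$ is a simple quotient of some $T(E,\lambda,\tau)$.

For $N=1$, Billig, Molev and Zhang [BMZ, §1] asked for the characters of $L_{\mathcal D}(T)$ and of the loop algebra modules $L(T)$. They answered this for $\beta\notin\mathbb Q$, with one value of $\tau$ for each $\beta$.

For all $N$, Billig and Futorny [BF1] proved that a free field module with top $T(E,\lambda,\tau)$ is simple unless it is a term of the chiral de Rham complex, that is, unless $(E,\tau)=(E_k,-h_k)$. This gives the character outside these cases. The excluded free field modules are reducible. The next theorem treats all the remaining nontrivial simple modules.

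**Theorem 3.**

1. *For $k<0$, the modules $L_{\mathcal D}(T(E_k,\lambda,-h_k))$ and $L_{\mathcal D}(T(E_{N-k},\lambda,-h_k))$ have multiplicity series $\chi_k$.*
2. *For $0\le k<N$, the module $L_{\mathcal D}(d\Omega^k(\lambda))$, with $\tau=0$, has multiplicity series $\chi_k$.*

*These modules are exactly the images of the chiral de Rham differential.*

### 1.4. Method and credit

Chen, Li and Tan [CLT] study a Lie algebra on a torus whose fields $\sum x_nz^{-n}$ have commutators built from $(w\partial_w)^j\delta(w/z)$, where $\delta(x)=\sum_{n\in\mathbb Z}x^n$. This is not the Borcherds form. Their idea is to change coordinates to obtain a variant that is a vertex Lie algebra, realize the variant by free fields, and recover the original algebra from fields in cylinder ("$\phi$-coordinated") form.

The centreless $\mathrm{Vir}[G]$ has the same defect. Its fields $d_a[z]=\sum_n d_{a+nb}z^{-n}$ satisfy
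$$[d_a[z],d_c[w]]=\big((c-a-b\,w\partial_w)d_{a+c}[w]\big)\delta(w/z)-2b\,d_{a+c}[w]\,w\partial_w\delta(w/z).$$
Like them, we use a change of coordinates, though a different one, the shear $d_{a+nb}\mapsto t^ne^{a+nb}\xi$ in (1). It embeds the algebra in a loop algebra, which we realize by fields in cylinder form.

The free field formula for the loop algebra comes from [MSV, B1]. The plan of combining singular vector equations with duality comes from [BF1], and for $b=0$, $\Gamma=\mathbb Z^N$, Theorem 2(1) is close to their result. The main step here is Proposition 5, which holds for every $b$ and gives the exact level of a singular vector in the exceptional cases too. Its proof restricts symmetric polynomials to diagonals, a device of Feigin and Stoyanovsky [FS].

## 2. Free field modules

Let $S$ be the polynomial algebra on generators $u_j(a)$ and $p_j(\xi)$ of level $j\ge1$, linear in $a\in D^*$ and $\xi\in D$. Define derivations of $S$ by
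$$\partial_j^a\,p_l(\xi)=\partial_j^\xi\,u_l(a)=\delta_{jl}\langle a,\xi\rangle,\qquad\partial_j^a\,u_l=\partial_j^\xi\,p_l=0 .$$
On $\mathbb C[D^*]\otimes S\otimes\widehat E$, let $\xi_0$ act on $e^\mu$ by $\langle\mu,\xi\rangle$. Put
$$u_a(z)=\sum_{j\ge1}u_j(a)z^j,\quad p_\xi(z)=\sum_{j\ge1}p_j(\xi)z^j,\quad
\Delta_a(z)=\sum_{j\ge1}\partial_j^az^{-j},\quad\nabla_\xi(z)=\sum_{j\ge1}\partial_j^\xi z^{-j},$$
$$V_a(z)=e^a\exp(u_a(z))\exp(-\Delta_a(z)),\qquad A[z]=\sum_nA_nz^{-n}\quad(A\in\mathfrak{gl}_N).$$
The $V_a(z)$ commute with each other, and $V_a(z)V_c(z)=V_{a+c}(z)$. The fields $B_\xi(z)=p_\xi(z)+\xi_0+\nabla_\xi(z)$ also commute with each other. Normal ordering places $p_\xi$ to the left of all $V$'s, and $\xi_0+\nabla_\xi$ to their right. Define
$$X(a,\xi;z)={:}B_\xi(z)V_a(z){:}+(a\otimes\xi)[z]\,V_a(z).\tag{4}$$

**Lemma 4.** *The assignment $\sum_n(t^ne^a\xi)z^{-n}\mapsto X(a,\xi;z)$ is a representation of $\mathbb C[t^{\pm1}]\otimes\mathcal W(D^*)$.*

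*Proof.* Put $\kappa=\langle c,\xi\rangle$, $\kappa'=\langle a,\eta\rangle$, $\delta=\delta(w/z)$ and $\delta'=w\partial_w\delta$. Expanding in powers of $w/z$, we have
$$[\xi_0+\nabla_\xi(z),V_c(w)]=\frac{\kappa z}{z-w}V_c(w),\qquad
[V_a(z),p_\eta(w)]=-\frac{\kappa'w}{z-w}V_a(z).$$
Wick's formula therefore gives
$$[{:}B_\xi V_a{:}(z),{:}B_\eta V_c{:}(w)]={:}B_{\kappa\eta-\kappa'\xi}V_{a+c}{:}(w)\,\delta-\kappa\kappa'V_a(z)V_c(w)\,\delta'.$$
By (3), the commutator of the two current terms in $X(a,\xi;z)$ and $X(c,\eta;w)$ is
$$(\kappa\,a\otimes\eta-\kappa'\,c\otimes\xi)[w]\,V_{a+c}(w)\,\delta+\kappa\kappa'V_a(z)V_c(w)\,\delta'.$$
The two mixed commutators add up to $(\kappa\,c\otimes\eta-\kappa'\,a\otimes\xi)[w]\,V_{a+c}(w)\,\delta$. The $\delta'$ terms cancel, and the total is $X(a+c,\kappa\eta-\kappa'\xi;w)\,\delta$. ∎

The operator $t^ne^a\xi$ lowers the level by $n$ and adds $a$ to the weight. Hence
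$$F(E,\lambda)=\bigoplus_{m\ge0}\ \bigoplus_{\mu\in\lambda-mb+\Gamma}e^\mu\otimes(S\otimes\widehat E)_m$$
is a $\mathfrak g$-module. By (4), its top is $T(E,\lambda)$. Its multiplicity series is $(q)_\infty^{-2N}\operatorname{ch}\widehat E$.

## 3. Singular vectors

**Proposition 5.** *If $F(E,\lambda)$ has a singular vector of level $m$, then $E\cong E_k$ for some $k\le0$, and $m=h_{k-1}-h_k$.*

*Proof.* The nonzero weight components of a singular vector are singular, so we may take it to be $e^\mu\otimes v$. We write $[\,\cdot\,]_-$ for the part of a series with negative powers of $z$.

**Step 1: reduction to a polynomial with values in $E$.** For $n>0$, the coefficient of $z^{-n}$ in $e^{-a}X(a,\xi;z)(e^\mu\otimes v)$ is a polynomial in $a$. It vanishes on the Zariski dense set $nb+\Gamma$, hence for all $a\in D^*$. Multiplication by $\exp(-u_a(z))$ preserves power series in $z$. Therefore
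$$\big[(\tilde p+\nabla_\xi(z)+J)\,e^{-\Delta}v\big]_-=0,$$
where $\tilde p=p_\xi(z)+\langle\mu,\xi\rangle$, $J=(a\otimes\xi)[z]$ and $\Delta=\Delta_a(z)$.

The part of degree $0$ in $a$ says that $\nabla_\xi(z)v=0$. So $v\in\mathbb C[p]\otimes\widehat E$, where $\mathbb C[p]$ is generated by the $p_j(\xi)$. The part of degree $s+1$ says that
$$[J\Delta^sv]_-=\tfrac1{s+1}[\tilde p\,\Delta^{s+1}]_-\,v\qquad(s\ge0).\tag{5}$$
In particular, $[J]_-v=[\tilde p\Delta]_-v$.

Let $v^j$ be the component of $v$ in $\mathbb C[p]\otimes\widehat E_j$. The operator $[\tilde p\Delta]_-$ acts only on $\mathbb C[p]$, so the first nonzero $v^j$ is killed by all $A_n$ with $n>0$. Since $\widehat E$ is simple, this forces $v^0\ne0$.

Project (5) onto $\mathbb C[p]\otimes E$ and substitute the case $s=0$. For $s\ge1$ we obtain
$$(a\otimes\xi)\Delta^sv^0+\Delta^s[\tilde p\Delta]_-v^0-\tfrac1{s+1}[\tilde p\,\Delta^{s+1}]_-v^0=0 .$$
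Let $f$ be the component of $v^0$ of highest polynomial degree $r$ in the $p$'s. Then $r\ge1$, because $m>0$. The terms containing $\langle\mu,\xi\rangle$ lower this degree by $s+1$, and the others lower it by $s$. Hence
$$(a\otimes\xi)\Delta^sf+\Delta^s[p_\xi(z)\Delta]_-f-\tfrac1{s+1}[p_\xi(z)\Delta^{s+1}]_-f=0 .\tag{6}$$

**Step 2: symmetric polynomials.** For a pair $x=(a,y)$, put $K(x)=\sum_{j\ge1}y^{j-1}\partial_j^a$. Thus $\Delta=yK(a,y)$ when $y=z^{-1}$. Define
$$\Phi(x_1,\dots,x_r)=K(x_1)\cdots K(x_r)f .$$
This is a nonzero symmetric $E$-valued polynomial. It is linear in each $D^*$-argument and homogeneous of degree $m-r$ in the $y$'s.

Let $R(y)$ be a power series whose coefficients are constant coefficient differential operators in the $p$'s. Then
$$\big[K(c,y'),\,[p_\xi(z)\,yR(y)]_-\big]=\langle c,\xi\rangle\,y\,\frac{R(y)-R(y')}{y-y'}.\tag{7}$$
Indeed, for $R=y^n$ both sides equal $\langle c,\xi\rangle\sum_{j=1}^n(y')^{j-1}y^{n+1-j}$. At $y'=y$, the right side of (7) means $\langle c,\xi\rangle\,yR'(y)$.

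Let $1\le s\le r$, and let $\mathbf x=(x_1,\dots,x_{r-s})$ with $x_i=(c_i,y_i)$. Write $x^s$ for $s$ copies of $x=(a,y)$. Put $x_i'=(a,y_i)$, and let $\mathbf x_i$ be $\mathbf x$ with $x_i$ removed.

Apply $K(x_1)\cdots K(x_{r-s})$ to (6), and move all the $K$'s to the right using (7). Terms in which $p_\xi$ survives vanish, since $r+1$ derivatives kill $f$. After division by $y^s$ we get
$$\big(a\otimes\xi+\langle a,\xi\rangle\,y\partial_y\big)\Phi(x^s,\mathbf x)+\sum_{i=1}^{r-s}\langle c_i,\xi\rangle\frac{y}{y-y_i}\,C_i=0,\tag{$8_s$}$$
where
$$C_i=\frac s{s+1}\Phi(x^{s+1},\mathbf x_i)-\Phi(x^s,x_i',\mathbf x_i)+\frac1{s+1}\Big(\frac{y_i}y\Big)^s\Phi\big((x_i')^{s+1},\mathbf x_i\big).$$

From now on, let $s$ be the largest integer in $[1,r]$ for which $\Phi(x^s,\mathbf x)$ is not identically zero.

**Step 3: if $s<r$, then $\Phi(x^s,(a,y'),\dots)=0$ identically.** Suppose not. Choose $l\ge1$ maximal such that
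$$\Psi=\Phi\big(x^s,(a,y_1),\dots,(a,y_l),x_{l+1},\dots,x_{r-s}\big)\ne0 .$$
Put $c_1=\dots=c_l=a$ in $(8_s)$. The first and third terms of each $C_i$ vanish by maximality of $s$. For $i>l$, the second term vanishes by maximality of $l$. Thus
$$(a\otimes\xi)\Psi+\langle a,\xi\rangle\Big(y\partial_y-\sum_{i\le l}\frac y{y-y_i}\Big)\Psi=0 .$$
Write $\Psi=(y-y_1)^\rho\Psi_1$ with $\Psi_1|_{y=y_1}\ne0$. Multiply the equation by $(y-y_1)^{1-\rho}$ and set $y=y_1$. This gives $(\rho-1)\langle a,\xi\rangle y_1\Psi_1|_{y=y_1}=0$, so $\rho=1$.

On the other hand, $\Phi((a,w_1),\dots,(a,w_{s+1}),\dots)$ is symmetric in the $w_i$ and vanishes on the diagonal $w_1=\dots=w_{s+1}$. Its derivative along that diagonal is $s+1$ times any one of its partial derivatives there. So these partial derivatives vanish on the diagonal too, and $\rho\ge2$. This contradiction proves the claim.

Put $H(y)=\Phi(x^s,\mathbf x)$. Whether or not $s=r$, equation $(8_s)$ now reads
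$$(a\otimes\xi)H+\langle a,\xi\rangle\,yH'=0 .\tag{9}$$

**Step 4: $s=1$.** Suppose $s\ge2$. Apply $(8_{s-1})$ to the list $(x_0,\mathbf x)$, where $x_0=(a,y_0)$, and let $y_0\to y$. For $i\ge1$, the three terms of $C_i$ become multiples of
$$\Phi(x^{s+1},\mathbf x_i),\qquad\Phi(x^s,x_i',\mathbf x_i),\qquad\Phi((x_i')^s,x,\mathbf x_i).$$
These vanish by maximality of $s$ and by Step 3. The remaining term is
$$C_0=\frac{s-1}sH(y)-\Phi(x^{s-1},x_0,\mathbf x)+\frac1s\Big(\frac{y_0}y\Big)^{s-1}H(y_0).$$

By symmetry, at $y_0=y$ the derivatives of $\Phi(x^{s-1},x_0,\mathbf x)$ with respect to $y_0$ and $y$ are $H'/s$ and $(s-1)H'/s$. Hence at $y_0=y$ we have $C_0=0$ and $\partial_{y_0}C_0=(s-1)H/(sy)$. The limit of $(8_{s-1})$ is therefore
$$(a\otimes\xi)H+\langle a,\xi\rangle\frac{s-1}s\,(yH'-H)=0 .$$
Subtracting this from (9) gives $yH'+(s-1)H=0$. No nonzero polynomial satisfies this equation, so $s=1$.

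**Step 5: $r=1$.** Let $w\in E$ be a nonzero value of the coefficient of $y^d$ in $H$, taken at some $(a,\mathbf x)$. Then $a\ne0$, and (9) gives
$$(a\otimes\xi)w=-d\langle a,\xi\rangle w\qquad\text{for all }\xi .$$
Choose dual bases $\varepsilon_i$ of $D^*$ and $\xi_i$ of $D$ with $\varepsilon_1=a$, and put $A_{ij}=\varepsilon_i\otimes\xi_j$. Then $A_{1j}w=0$ for $j>1$, and $A_{11}w=-dw$.

By the PBW theorem and the simplicity of $E$, all eigenvalues of $A_{11}$ on $E$ lie in $-d-\mathbb Z_{\ge0}$. So $-d$ is the first entry of the highest weight of $E$. In particular, only one exponent $d$ occurs in $H$.

By symmetry, $\Phi=(y_1\cdots y_r)^d\,g(a_1,\dots,a_r)$, with $g$ symmetric and multilinear. If $r\ge2$, then $s=1$ means that $g(a,a,\dots)=0$, which forces $g=0$. Hence $r=1$ and $m=d+1$.

**Step 6: the module $E$.** Let $E'$ be $E$ twisted by the character $d\cdot\operatorname{tr}$. Consider the linear maps $g:D^*\to E'$ with $(a\otimes\xi)g(a)=0$ for all $a$ and $\xi$. They form a $\mathfrak{gl}_N$-submodule of $\operatorname{Hom}(D^*,E')$, which is nonzero by Step 5.

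Choose a highest weight vector $g$ in this submodule, of weight $\nu$. Then $g_i=g(\varepsilon_i)$ has weight $\nu+\varepsilon_i$, and polarization gives
$$A_{il}g_j+A_{jl}g_i=0\qquad\text{for all }i,j,l .$$
If $g_i\ne0$, then $A_{ii}g_i=0$ gives $\nu_i=-1$. If $g_j=0$, choose $i$ with $g_i\ne0$; then $A_{jj}g_i=0$ gives $\nu_j=0$. Since $\nu$ is dominant, there is an $i\in[1,N]$ such that $g_j\ne0$ exactly when $j\ge i$.

For $j<l$, the equation $A_{jl}\cdot g=0$ gives $A_{jl}g_i=\delta_{li}g_j=0$. So $g_i$ is a highest weight vector of $E'$. Its weight consists of $i$ zeros followed by $N-i$ entries $-1$.

Thus $E\cong E_k$ with $k=-N(d+1)+i\le0$. By (2),
$$h_{k-1}-h_k=-\lfloor(k-1)/N\rfloor=d+1=m. \qquad∎$$

## 4. Duality

The map $t^ne^a\xi\mapsto t^{-n}e^{-a}\xi$ is an anti-involution of $\mathfrak g$. Let $M$ be a graded weight module whose components of fixed level and weight are finite-dimensional. The anti-involution makes the direct sum $M^\dagger$ of the duals of these components a module with the same multiplicities.

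For $m>0$, the vectors of $M_m^\dagger$ killed by all $\mathfrak g_n$ with $n>0$ form the annihilator of $\sum_{n>0}\mathfrak g_{-n}M_{m-n}$. So $M$ is generated by its top if and only if $M^\dagger$ has no singular vectors.

Let $E^\dagger=E^*\otimes\operatorname{tr}$. Comparing highest weights gives $E_k^\dagger=E_{N-k}$.

**Lemma 6.** *We have $F(E,\lambda)^\dagger\cong F(E^\dagger,\lambda)$ and $L(T(E,\lambda))^\dagger\cong L(T(E^\dagger,\lambda))$.*

*Proof.* Declare the $e^\mu$ orthonormal. Give $S$ the nondegenerate symmetric form with $(1,1)=1$ for which $p_j(\xi)$ is adjoint to $\partial_j^\xi$, and $u_j(a)$ is adjoint to $\partial_j^a$. Then $V_a(z)$ is adjoint to $V_{-a}(z^{-1})$. Since $[\xi_0,V_{-a}]=-\langle a,\xi\rangle V_{-a}$, the adjoint of ${:}B_\xi V_a{:}(z)$ is
$${:}B_\xi V_{-a}{:}(z^{-1})-\langle a,\xi\rangle V_{-a}(z^{-1}).$$

The map $A_n\mapsto-A_{-n}+\delta_{n,0}\operatorname{tr}A$ is an anti-involution of (3). It identifies the graded dual of $\widehat E$ with $\widehat{E^\dagger}$. Under this pairing, the adjoint of $(a\otimes\xi)[z]$ is $(-a\otimes\xi)[z^{-1}]+\langle a,\xi\rangle$.

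The scalar corrections cancel, so $X(a,\xi;z)$ is adjoint to $X(-a,\xi;z^{-1})$. This proves the first claim.

The module $L(T(E,\lambda))$ is a subquotient of $F(E,\lambda)$, so it has finite multiplicities. Its dual has top $T(E^\dagger,\lambda)$, is generated by its top, and has no singular vectors. This proves the second claim. ∎

Combining Lemma 6 with Proposition 5 gives the following.

**Corollary 7.** *The module $F(E,\lambda)$ is generated by its top unless $E\cong E_k$ with $k\ge N$.*

## 5. The chiral de Rham complex

We recall the complex of [MSV] in our notation. Take fermions $\theta_n(a)$ and $\iota_n(\xi)$, $n\in\mathbb Z$, whose only nonzero anticommutators are
$$\{\iota_m(\xi),\theta_n(a)\}=\delta_{m+n,0}\langle a,\xi\rangle .$$
Let $\Lambda$ be the Fock space whose vacuum is killed by $\theta_n$ for $n>0$ and by $\iota_n$ for $n\ge0$. A mode with index $n$ has *energy* $-n$. The $\theta$'s have charge $1$ and the $\iota$'s have charge $-1$. Put $\iota_\xi(z)=\sum_n\iota_n(\xi)z^{-n}$ and
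$$(a\otimes\xi)[z]=\sum_{n\le0}z^{-n}\theta_n(a)\,\iota_\xi(z)-\sum_{n>0}z^{-n}\iota_\xi(z)\,\theta_n(a).\tag{10}$$

By the boson–fermion correspondence [F], these currents satisfy (3), and the charge $k$ subspace $\Lambda^k$ is isomorphic to $\widehat{E_k}$. Its graded dimension by energy is $\Theta_k/(q)_\infty^N$. In particular, its top has energy $h_k$.

Grade $S\otimes\Lambda$ by total energy, where energy on $S$ means level. Set
$$\mathcal C^k=\bigoplus_{h\ge0}\ \bigoplus_{\mu\in\lambda-hb+\Gamma}e^\mu\otimes(S\otimes\Lambda^k)_h\ \cong\ F(E_k,\lambda-h_kb).$$
Energy $h$ in $\mathcal C^k$ corresponds to level $h-h_k$. Write $B_\xi(z)=\sum_nB_n(\xi)z^{-n}$, and define
$$Q=\sum_{i=1}^N\sum_{n\in\mathbb Z}B_{-n}(\xi_i)\,\theta_n(\varepsilon_i):\ \mathcal C^k\to\mathcal C^{k+1}.$$
The map $Q$ preserves weight and energy. Also $Q^2=0$, because the $B$'s commute and the $\theta$'s anticommute.

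**Lemma 8.** *The map $Q$ commutes with $\mathfrak g$. In energy $0$ it is the de Rham differential, and in positive energy the complex is exact.*

*Proof.* We have $[B_n(\xi),V_a(z)]=\langle a,\xi\rangle z^nV_a(z)$ and $\{\theta_n(a),\iota_\xi(z)\}=\langle a,\xi\rangle z^n$. For a summand $B\theta$ of $Q$,
$$\{B\theta,V\iota\}=BV\{\theta,\iota\}-[B,V]\,\iota\theta=VB\{\theta,\iota\}+[B,V]\,\theta\iota .$$
Use the first expression for $n>0$ and the second for $n\le0$. Summing, and comparing with (4) and (10), gives $\{Q,V_a(z)\iota_\xi(z)\}=X(a,\xi;z)$. Since $Q^2=0$, it follows that $Q$ commutes with $X(a,\xi;z)$.

For fixed $\mu$, the complex $e^\mu\otimes S\otimes\Lambda$ is a tensor product. One factor is $(\bigwedge D^*,\mu\wedge)$, which lies in energy $0$. For each $j\ge1$ and each basis index there are two further factors:
$$\Big(\mathbb C[p_j]\otimes\textstyle\bigwedge[\iota_{-j}],\ p_j\,\partial/\partial\iota_{-j}\Big),\qquad
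\Big(\mathbb C[u_j]\otimes\textstyle\bigwedge[\theta_{-j}],\ \theta_{-j}\,\partial/\partial u_j\Big).$$
Each of these has cohomology $\mathbb C$, in energy $0$. Only finitely many factors contribute to a given energy, so the Künneth formula finishes the proof. ∎

Put $Z^k=Q\,\mathcal C^k\subset\mathcal C^{k+1}$. In each positive energy and each weight, exactness gives the finite sums
$$\dim Z^k=\sum_{j\ge0}(-1)^j\dim\mathcal C^{k-j},\qquad
\dim Z^{k-1}=\sum_{j\ge0}(-1)^j\dim\mathcal C^{k+j}.\tag{11}$$
The generating series of the dimensions $\dim\mathcal C^k$, by energy, is $\Theta_k/(q)_\infty^{3N}$.

## 6. Proofs of the theorems

### Proof of Theorem 2

Suppose $E$ is not one of the $E_k$. By Proposition 5 and Corollary 7, $F(E,\lambda)$ has no singular vectors and is generated by its top. So it equals $L(T(E,\lambda))$, which proves part 1.

*The case $0\le k<N$.* Here $h_k=h_{k+1}=0$. By Corollary 7, $\mathcal C^k$ is generated by $\Omega^k(\lambda)$, so $Z^k$ is generated by $d\Omega^k(\lambda)$. By Proposition 5, $\mathcal C^{k+1}$ has no singular vectors. Hence
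$$Z^k\cong L(d\Omega^k(\lambda)).\tag{12}$$
Part 3 follows from (11).

*The case $k<0$.* By (2), $h_{k-1}>h_k>h_{k+1}\ge0$. Thus $\mathcal C^{k-1}$ vanishes in energy $h_k$, and by exactness $Q$ is injective on the top of $\mathcal C^k$. By Corollary 7, the image of this top generates $Z^k$.

A singular vector of $Z^k$ would be a singular vector of $\mathcal C^{k+1}$ of energy greater than $h_k$. But by Proposition 5, every singular vector of $\mathcal C^{k+1}$ has energy $h_{k+1}+(h_k-h_{k+1})=h_k$. Hence
$$Z^k\cong L(T(E_k,\lambda-h_kb)).\tag{13}$$
Since $\lambda$ is arbitrary, (11) shows that $L(T(E_k,\lambda))$ has multiplicity series $\chi_k$. By Lemma 6, so does $L(T(E_{N-k},\lambda))$. This proves part 2. ∎

For Theorem 3 we also need to identify the remaining images. Let $k>N$, so that $h_{k+1}>h_k>0$. The top of $\mathcal C^k$ is killed by $Q$, so it lies in $Z^{k-1}$. By Proposition 5, the submodule it generates is $L(T(E_k,\lambda-h_kb))$, which has multiplicity series $\chi_{N-k}$. By (11) and the identity $\Theta_{k+j}=\Theta_{N-k-j}$, the module $Z^{k-1}$ has the same series. Therefore
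$$Z^{k-1}\cong L(T(E_k,\lambda-h_kb))\qquad(k>N).\tag{14}$$

### Proof of Theorem 1

Take $N=1$ and $D=D^*=\mathbb C$, so that $\mathfrak g$ is the centreless $\mathrm{Vir}[G]$. Let $E$ be the one-dimensional module of weight $\beta$. Then $V(\alpha,\beta;\Gamma)=T(E,\alpha)$.

The weight determines the level, so every submodule of the induced module is graded. Hence $V(\alpha,\beta,b,\Gamma)=L(V'(\alpha,\beta;\Gamma))$. The top $V'(\alpha,\beta;\Gamma)$ equals $T(E,\alpha)$ if $\beta\ne0,1$, and is isomorphic to $d\Omega^0(\alpha)$ if $\beta\in\{0,1\}$.

For $\beta\notin\mathbb Z$, Theorem 2 gives the series $(q)_\infty^{-3}$. For $\beta\in\mathbb Z$, it gives $\chi_k$ with $k=\min(\beta,1-\beta)$. When $N=1$ we have $\Theta_k=q^{k(k-1)/2}$, and
$$h_{k-j}-h_k=\frac{j(j+1-2k)}2=\frac{j(j+|2\beta-1|)}2 .$$
This is the stated formula. ∎

### Proof of Theorem 3

Take $\Gamma=\mathbb Z^N$ and $b=0$. We use the following result of [BF1, §§6, 10]; see also [B2, Theorem 4.3].

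> The $\mathfrak g$-action on $\mathcal C^k$ extends to a graded action of $\mathcal D$, and the chiral de Rham differential $Q$ is a homomorphism of $\mathcal D$-modules.

In the notation of [BF1], $\mathcal C^k=M_{Hyp}(\lambda)\otimes V^k_{\mathbb Z^N}$, with $u_j(\varepsilon_i)=u_{ij}$ and $p_j(\xi_i)=jv_{ij}$. Their formula (6.11) is our (4) multiplied by $z^{-1}$. By their formula (6.12), $e^a\,t\partial_t$ acts on the top of $\mathcal C^k$ as $-h_ke^a$.

Thus each $Z^k$ is a $\mathcal D$-module. By (12)–(14), it is generated by its top and has no singular vectors, already as a $\mathfrak g$-module. Both properties persist for $\mathcal D\supset\mathfrak g$. So $Z^k=L_{\mathcal D}(T)$, where $T$ is its top.

By (12)–(14), these tops are exactly the modules listed in Theorem 3. The multiplicity series are given by Theorem 2. ∎

**Remark.** For $N=1$ and $b=0$, Theorem 2 shows that the nontrivial loop algebra modules $L_{\mathcal H}(\alpha,\gamma)$ of [BMZ] have the series of Theorem 1 with $\beta=-\alpha$. Together with Theorem 3 and [BF1], this answers their question for all parameters. For $\beta=-1$ our series begins $1+3q+8q^2$, in agreement with the dimensions computed directly in [BMZ, Propositions 3.2 and 3.5].

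## References

- **[B1]** Y. Billig, *A category of modules for the full toroidal Lie algebra*, Int. Math. Res. Not. (2006); arXiv:math/0509368.
- **[B2]** Y. Billig, *Modules for a sheaf of Lie algebras on loop manifolds*, arXiv:1109.2172.
- **[BF1]** Y. Billig, V. Futorny, *Representations of Lie algebra of vector fields on a torus and chiral de Rham complex*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1108.6092. Formula numbers refer to the arXiv version.
- **[BF2]** Y. Billig, V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016); arXiv:1304.5458.
- **[BMZ]** Y. Billig, A. Molev, R. Zhang, *Differential equations in vertex algebras and simple modules for the Lie algebra of vector fields on a torus*, Adv. Math. 218 (2008); arXiv:0707.0659.
- **[BZ]** Y. Billig, K. Zhao, *Weight modules over exp-polynomial Lie algebras*, J. Pure Appl. Algebra 191 (2004); arXiv:math/0305293.
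- **[CLT]** F. Chen, H. Li, S. Tan, *Toroidal extended affine Lie algebras and vertex algebras*, arXiv:2102.10968.
- **[F]** I. Frenkel, *Two constructions of affine Lie algebra representations and boson–fermion correspondence in quantum field theory*, J. Funct. Anal. 44 (1981).
- **[FS]** B. Feigin, A. Stoyanovsky, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. 28 (1994).
- **[GLZ]** X. Guo, R. Lu, K. Zhao, *Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras*, arXiv:math/0607614.
- **[KT]** M. Kashiwara, T. Tanisaki, *Characters of irreducible modules with non-critical highest weights over affine Lie algebras*, in Representations and Quantizations (Shanghai, 1998), 2000.
- **[LZ]** R. Lu, K. Zhao, *Classification of irreducible weight modules over higher rank Virasoro algebras*, Adv. Math. 206 (2006); arXiv:math/0308133.
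- **[MSV]** F. Malikov, V. Schechtman, A. Vaintrob, *Chiral de Rham complex*, Comm. Math. Phys. 204 (1999).
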